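\documentclass{amsart}
\usepackage{geometry,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand\kk{\Bbbk}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\tf{\mathfrak t}
\newcommand\m{\mathfrak m}
\newcommand\so{\mathfrak{so}}
\newcommand\spf{\mathfrak{sp}}
\newcommand\slf{\mathfrak{sl}}
\newcommand\J{\mathcal J}
\newcommand\Ug{\mathcal U\mathfrak g}
\newcommand\ot\otimes
\DeclareMathOperator\Dist{Dist}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spin{Spin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
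\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonlinear PBW Deformations in Positive Characteristic and Berger's List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all irreducible connected linear algebraic groups in characteristic $p\ge5$ which admit a nonlinear infinitesimal Hecke algebra. Up to one Frobenius-twisted family, the answer is the list of irreducible orthogonal and symplectic holonomy groups due to Berger and Merkulov--Schwachh\"ofer. In particular, we construct infinite families of PBW deformations for $G_2$, $\Spin_7$ and $\Sp_{2n}\cdot\SL_2$. They exist for every such $p$ and have no counterpart in characteristic $0$. Their first members are given by explicit invariant polynomials, and one of these extends Brown's $29$-dimensional simple Lie algebra of characteristic $3$ to all larger primes.
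\end{abstract}

\maketitle

\section{Introduction}

Let a cocommutative Hopf algebra $H$ act on a vector space $V$. The PBW deformations considered here arise from $SV\rtimes H$ when the relations $[v,w]=0$ are replaced by $[v,w]=\kappa(v,w)\in H$ without changing the associated graded algebra. They are governed by a Jacobi identity for $\kappa$, see Walton--Witherspoon \cite{WW}. For finite groups, they go back to Drinfeld \cite{Dr} and include the symplectic reflection algebras of Etingof--Ginzburg \cite{EG}. Etingof--Gan--Ginzburg \cite{EGG} introduced the version for reductive groups, called infinitesimal Hecke algebras, posed the classification problem, and solved it for the natural representations of $\GL_n$ and $\Sp_{2n}$. Tsymbaliuk \cite{Tsy} treated $\SO_n$, and further examples come from Premet's presentation of the minimal finite $W$-algebras \cite{Pr2}. Flake--Mackscheidt \cite{FM} unified the orthogonal and symplectic families using interpolation categories, and named other groups and positive characteristic as the next goals. In characteristic $p$, Tikaradze \cite{Ti} studied the known family for $\slf_2$, and Shepler--Witherspoon \cite{SW} found new deformations for finite groups.

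The holonomy groups of torsion-free connections are restricted by a similar linear equation, the first Bianchi identity. Berger \cite{Be} used it to list the irreducible holonomy groups of metrics which are not locally symmetric. Over $\mathbb C$, these are $\SO_n$, $\Sp_{2n}\cdot\SL_2$, $G_2$ and $\Spin_7$. The symplectic list was completed by Merkulov--Schwachh\"ofer \cite{MS}. The link between the Bianchi identity and deformations of linear Poisson brackets is due to Chi--Merkulov--Schwachh\"ofer \cite{CMS}. However, the last three of Berger's groups have no nonlinear PBW deformations in characteristic $0$ (Remark~\ref{rem:zero}).

We show that they do in characteristic $p$, and that the two classification problems then have essentially the same answer.

More concretely, let $\kk$ be algebraically closed of characteristic $p\ge5$, and let $G\subset\GL(V)$ be a connected algebraic group acting irreducibly, with Lie algebra $\g$. Let $H$ be the algebra $\Dist(G)$ of distributions at the identity, or the enveloping algebra $\Ug$. A deformation of $SV\rtimes\Dist(G)$ for which $\kappa$ has order at most $1$ just comes from a Lie bracket on $\kk\oplus\g\oplus V$. We call deformations of higher order \emph{nonlinear}. Throughout, a group stands for its image in $\GL(V)$.

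\begin{theorem*}[Theorem~\ref{thm:main}]
$SV\rtimes\Dist(G)$ has a nonlinear PBW deformation if and only if $(G,V)$ is
\begin{itemize}
\item a \emph{classical pair}: $\SO_n$ $(n\ge3)$ or $\Sp_{2n}$ $(n\ge1)$ on its natural module,
\item a \emph{special symplectic pair}: $\SL_2$ on $S^3\kk^2$, $\SL_2\cdot\SO_n$ on $\kk^2\ot\kk^n$ $(n\ge3)$, $\Sp_6$ on $\Lambda^3_0\kk^6$, $\SL_6$ on $\Lambda^3\kk^6$, $\Spin_{12}$ on $\kk^{32}$, or $E_7$ on $\kk^{56}$, or
\item a \emph{modular pair}: $\Sp_{2n}\cdot\SL_2$ on $\kk^{2n}\ot\kk^2$ $(n\ge2)$, $G_2$ on $\kk^7$, $\Spin_7$ on $\kk^8$, or $\SL_2$ on $\kk^2\ot(\kk^2)^{(r)}$ for a Frobenius twist $r\ge1$.
\end{itemize}
For special symplectic pairs, the nonlinear deformation has order $2$ and is unique up to scalars and linear deformations. For the other pairs listed, the space of deformations is infinite-dimensional. Among self-dual modules $V$, the same list describes those for which $SV\rtimes\Ug$ has a nonlinear PBW deformation.
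\end{theorem*}

The deformations for the modular pairs appear to be new. The first one in each family quantizes the Poisson bracket $\{v,w\}(\xi)=(d\mu_\xi\,v,w)$, for the invariant polynomial $\mu$ in the following table. The others come from the Frobenius trace on the minimal nilpotent orbit. Here $q$ runs over $p,p^2,\dots$, and $n=1$ stands for the twisted pair.
\begin{equation}\label{eq:table}
\begin{array}{l|l|l}
G&\mu(\xi)&\text{orders of deformations over }\Dist(G)\\\hline
\Sp_{2n}\cdot\SL_2&\det(\xi)^{(p-1)/2},\quad\xi\in\spf_{2n}&n(q-1)-1\\
G_2&\delta(\xi)^{(p-1)/2}&3q-4\\
\Spin_7&\chi_{2p-4}(\xi)&2q-5\text{ and }4q-5
\end{array}
\end{equation}
The polynomial $\delta$ is the discriminant of the long roots of $G_2$, and $\chi_D$ is the part of degree $D$ of $\det(1-\xi)^{-1}$ on $\so_7$. In Theorem~\ref{thm:spaces}, we identify all nonlinear deformations over $\Dist(G)$ of the modular pairs with invariants in certain Weyl modules. This shows that the first row of the table is complete. We do not decide whether the other two rows are, and we do not compute bases for the classical pairs.

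Some ingredients are borrowed. Building deformations from invariant distributions on bireflections is an idea of \cite{EGG}. The Frobenius trace is studied as a Poisson trace in \cite{CEJZ}. Our weight arguments start from the spanning property which Schwachh\"ofer \cite{Sch} used over $\mathbb C$. We do not use any classification result from characteristic $0$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

We keep $\kk$, $p\ge5$, $G$, $V$ and $H$ as above. Standard facts on reductive groups can be found in \cite{Ja}.

\subsection{Irreducible linear groups}\label{sec:groups}
We fix a maximal torus with Lie algebra $\tf$, roots $\Delta$, Weyl group $W$, root vectors $X_\alpha$, and $h_\alpha:=[X_\alpha,X_{-\alpha}]$. Let $\lambda$ be the highest weight of $V$, and let $v_+,v_-$ be highest and lowest weight vectors. Then $v_+\ot v_-$ generates the module $V\ot V$. The weights in $W\lambda$ are called \emph{extreme}. Two weights are \emph{adjacent} if their difference lies in $\Delta\cup\{0\}$.

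The scheme-theoretic center of $G$ acts on $V$ by scalars and trivially on $H$. So it lies in $\{\pm1\}$ if there is a non-zero equivariant map $\Lambda^2V\to H$, or if $V$ is self-dual. \emph{We assume this from now on.} Then $G$ is semisimple, $2\lambda\in\mathbb Z\Delta$, and the roots span $\tf^*$. As $p\ge5$, every non-zero submodule of $\g$ contains $X_\theta$ for the highest root $\theta$ of some simple factor. By Steinberg's theorem,
\begin{equation}\label{eq:steinberg}
V=A_1\ot\dots\ot A_s\ot M,
\end{equation}
where $A_i$ is a non-trivial restricted irreducible module of the $i$-th simple factor and $M$ is a Frobenius twist. Moreover, $\g$ is the direct sum of the Lie algebras of the factors, the $i$-th of which acts on $A_i$ only.

Let $M$ be trivial, and let $\theta$ be the highest root of a simple factor, with $|\theta|^2=2$. The \emph{level} of a weight $\gamma$ is $\langle\gamma,\theta^\vee\rangle$. Levels define gradings $V=\bigoplus_{|j|\le N}V_j$ and $\g=\bigoplus_{|j|\le2}\g_j$, where $N:=\langle\lambda,\theta^\vee\rangle$ and $\g_{\pm2}=\kk X_{\pm\theta}$. We denote the coefficients of $X_\theta$ and $X_{-\theta}$ by $e,f\in\g^*$.

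If $G$ is simple, then each of $e$ and $f$ generates $\g^*$, so $ef$ generates $S^2\g^*$. In this case, the modules with $N=1$ are the natural modules of $\SO_n$ $(n\ge5)$, the fundamental modules of $C_n$, the module $\Lambda^k\kk^{2k}$ of $A_{2k-1}$, the spin modules of $B_n$ and of $D_{2n}$, and the smallest modules of $G_2$, $F_4$ and $E_7$.

We say that $X_\alpha$ \emph{reaches} $\gamma$ if $X_\alpha V_{\gamma-\alpha}\ne0$.

\begin{lemma}\label{lem:weights}
Let $G$ be simple and $V$ restricted.

(a) $V$ has the same set of weights as in characteristic $0$.

(b) If $\gamma$ is extreme and $\langle\gamma,\alpha^\vee\rangle>0$, then $X_{-\alpha}V_\gamma\ne0$ and $X_\alpha$ reaches $\gamma$.

(c) If $\gamma$ is a weight with $\langle\gamma,\alpha^\vee\rangle\in\{-1,-2\}$, then $X_\alpha$ reaches $\gamma$ or $\gamma+\alpha$. It reaches $\gamma+\alpha$ if $\alpha^\vee$ is at most $7$ on all weights.
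\end{lemma}

\begin{proof}
(a) is Premet's theorem \cite{Pr1}.

(b) We may take $\gamma=\lambda$. If $X_{-\alpha}v_+=0$, then the stabilizer of $\kk v_+$ in $\g$ contains $X_{-\alpha_i}$ for every simple root $\alpha_i$ occurring in $\alpha$. As $\lambda$ is restricted, it is then orthogonal to these roots, hence to $\alpha$. The second claim is the first one for $V^*$.

(c) The first claim holds since $h_\alpha$ is invertible on $V_\gamma$. For the second, note that a simple $\SL_2$-module of highest weight at most $7$ which has the weight $-1$ or $-2$ is restricted.
\end{proof}

\subsection{Distributions}\label{sec:dist}
Let $\mathcal O$ be the local ring of $G$ at $1$, with maximal ideal $\m$. Elements of $H$ define functionals on $\mathcal O$, and $H$ is an $\mathcal O$-module via $a\cdot z=\sum z_{(1)}(a)z_{(2)}$. The \emph{order} of $z$ is the least $d$ with $\m^{d+1}z=0$. For $\Dist(G)$ this is the usual order, and for $\Ug$ it is the degree over the $p$-center.

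As an $\mathcal O$-module, $H$ is the fiber at $1$ of the sheaf of differential operators on $G$: Grothendieck's for $\Dist(G)$, and the crystalline ones for $\Ug$. Both sheaves are compatible with \'etale maps. Hence an equivariant morphism $\pi\colon G\to\g$ with $\pi(1)=0$ and $d\pi_1=\mathrm{id}$ induces equivariant isomorphisms
\begin{equation}\label{eq:etale}
\Dist(G)\cong\Gamma\g:=\bigoplus\nolimits_d(S^d\g^*)^*,\qquad\Ug\cong S\g .
\end{equation}
Under them, $\pi^*a$ for $a\in S\g^*$ acts as the constant coefficient differential operator $a$. A homogeneous element of $S\g$ of degree $D$ has order $D$ if and only if its image in $\Gamma\g$ is non-zero, that is, if and only if it contains a monomial with all exponents less than $p$.

\subsection{PBW deformations}
Let $\kappa\colon\Lambda^2V\to H$ be $G$-equivariant. By \cite[Thm.~3.1]{WW}, which holds in any characteristic, $TV\rtimes H/([v,w]-\kappa(v,w))$ has associated graded algebra $SV\rtimes H$ if and only if $\sum_{\rm cyc}[\kappa(v,w),u]=0$ in $V\ot H$. Explicitly, this Jacobi identity reads
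\begin{equation}\label{eq:jacobi}
\sum_{{\rm cyc}(u,v,w)}y\big((g-1)u\big)\cdot\kappa(v,w)=0\qquad\text{for all }u,v,w\in V,\ y\in V^*,
\end{equation}
where $y((g-1)u)$ is viewed as a function of $g\in G$. We call such a $\kappa$ a \emph{deformation}. Its order is the maximal order of its values, and it is \emph{nonlinear} if the order is at least $2$. Let $\J_d$ be the space of deformations of order at most $d$ for $H=\Dist(G)$.

\section{Linearizing the Jacobi identity}

We first pass to leading terms. For $y\in V^*$ and $u\in V$, let $[y|u]\in\g^*$ be the matrix entry $X\mapsto y(Xu)$.

\begin{definition}
For $d\ge1$, let $K_d=K_d(\g)$ be the space of linear maps $\sigma\colon\Lambda^2V\to\Gamma^d\g$ satisfying the \emph{Bianchi identity}
\[
\sum_{{\rm cyc}(u,v,w)}\sigma(v,w;[y|u]\,a)=0\qquad\text{for all }u,v,w\in V,\ y\in V^*,\ a\in S^{d-1}\g^* .
\]
The \emph{support} of $\sigma$, or of a value $\sigma(v,w)$, is the smallest subspace $\h\subset\g$ such that $\Gamma^d\h$ contains all values, or that value.
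\end{definition}

Contraction with an element of $\g^*$ maps $K_{d+1}$ to $K_d$. So $K_d=0$ implies $K_{d+1}=0$.

\begin{lemma}\label{lem:symbol}
If there is a deformation of order $d\ge1$, then $K_d\ne0$. Moreover, $\J_d/\J_{d-1}$ embeds into $K_d^G$.
\end{lemma}

\begin{proof}
For $a_i\in\m$, the element $a_1\cdots a_d\cdot\kappa(v,w)$ depends only on the differentials of the $a_i$. Multiplying \eqref{eq:jacobi} by $a_2\cdots a_d$ shows that this $H$-valued symbol satisfies the Bianchi identity. We compose it with a suitable functional on $H$. For $H=\Dist(G)$, the symbol is already scalar.
\end{proof}

\begin{lemma}\label{lem:bianchi}
Let $\sigma\in K_d$ have support in $\h$.

(a) Every $X$ in the support of $\sigma(v,w)$ satisfies $XV\subset\h v+\h w$.

(b) If $V=A\ot C$ with $\dim C\ge3$ and $\h$ acts on $A$ only, then $\sigma=0$.

(c) Let $d=2$. Fix $y,y'\in V^*$ and set $m(u,u'):=[y|u][y'|u']-[y|u'][y'|u]$. Then
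\[
\sigma(v,w;m(u,u'))=\sigma(u,u';m(v,w)).
\]

(d) If $d=3$, then $\sigma(v,w)$ vanishes on all $3\times3$ minors $\det([y_i|u_j])$.
\end{lemma}

\begin{proof}
After contracting $d-1$ times, the Bianchi identity reads $R(v,w)u+R(w,u)v+R(u,v)w=0$. This gives (a), and (b) is (a) for pure tensors $v,w$. Parts (c) and (d) are the two lemmas in \cite[Sec.~2.2]{EGG}. Their proofs add up copies of the Bianchi identity and divide only by $2$ and $3$.
\end{proof}

Now let $V$ be orthogonal. Let $v\circ w\in\g^*$ be the map $X\mapsto(Xv,w)$, and let $P\subset S\g^*$ be the ideal generated by the \emph{Pl\"ucker quadrics} $\sum_{{\rm cyc}(u,v,w)}(v\circ w)(u\circ x)$.

\begin{lemma}\label{lem:orth}
If $V$ is orthogonal, then $(S\g^*/P)_{d+1}^*\cong K_d$ via $\tau\mapsto\sigma$, $\sigma(v,w;a)=\tau((v\circ w)a)$.
\end{lemma}

\begin{proof}
As for Riemannian curvature tensors, the Bianchi identity implies $\sigma(v,w;(u\circ x)a)=\sigma(u,x;(v\circ w)a)$. The elements $v\circ w$ span $\g^*$, so $\sigma$ comes from a symmetric $\tau$. The Bianchi identity then says that $\tau$ kills $P$.
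\end{proof}

\begin{lemma}\label{lem:plucker}
Let $V$ be orthogonal and restricted, and let $X_\theta$ have rank at least $4$ on $V$.

(a) $P$ contains $e^2$, $e\g_1^*$ and $e\theta$, where $\theta$ is viewed as a character of $\g_0$.

(b) If $N=1$, then $P$ contains $e\xi$ for each $\xi\in\g_0^*$ which vanishes on the kernel of $\g_0\to\mathfrak{gl}(V_1)$.
\end{lemma}

\begin{proof}
(a) Some Pl\"ucker quadric of weight vectors is non-zero at $X_\theta$. By its weight, it is a multiple of $e^2$. Now apply $\g_1$ and $X_\theta$.

(b) Let $\tau\in(S\g^*/P)_2^*$, and let $Z$ be the level $0$ part of $\tau(e\,\cdot)\in\g$. If $v,w\in V_{-1}$ and $(X_\theta v,w)=1$, then $v\circ w=e$. So $ZV_1\subset\langle X_\theta v,X_\theta w\rangle$ by Lemma~\ref{lem:bianchi}(a). The form $(X_\theta v,w)$ on $V_{-1}$ is symplectic of rank at least $4$, so these planes have zero intersection. Thus $ZV_1=0$.
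\end{proof}

\begin{corollary}\label{cor:quat}
For $\Sp_{2n}\cdot\SL_2$ with $n\ge2$, the ideal $P$ contains $\slf_2^*\cdot S^2\g^*$. Hence all elements of $K_d$, $d\ge2$, have support in $\spf_{2n}$.
\end{corollary}

\begin{proof}
Apply the lemma to the root of $\SL_2$. By equivariance, $P$ contains $\slf_2^*\cdot\spf_{2n}^*$ and the traceless quadrics on $\slf_2$. The latter generate all cubics on $\slf_2$.
\end{proof}

\section{Constructing PBW deformations}

We start with the deformations which come from characteristic $0$.

\begin{proposition}\label{prop:reduction}
(a) For classical pairs, $\dim\J_d$ is unbounded.

(b) For $\Sp_{2n}$ and the special symplectic pairs, $K_2^G\ne0$, and there is a deformation of order $2$ for both choices of $H$.
\end{proposition}

\begin{proof}
These pairs are defined over $\mathbb Z_{(p)}$, and so are the linear equations for $\J_d$ and $K_2^G$. Hence the dimensions of these spaces are at least as large as over $\mathbb C$. There, deformations of unbounded order exist for the classical pairs \cite{EGG,Tsy}. Deformations of order $2$ exist for the pairs in (b): they are the central quotients of the minimal $W$-algebras outside type $A$ \cite{Pr2}.

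Given $\sigma\in K_2^G$, let $\kappa$ be its image under $\Gamma^2\g\subset\g\ot\g\to H$. Then $\sum_{\rm cyc}[\kappa(v,w),u]$ has a component in $V\ot\g$, which vanishes by the Bianchi identity, and a component in $V$. The latter is half the image of the former under the action map.
\end{proof}

For $V$ orthogonal, set $X(g):=\frac12(g-g^{-1})\in\so(V)$.

\begin{lemma}\label{lem:kappa}
Let $V$ be orthogonal, and let $z\in H^G$ of order $D\ge1$ be killed by the Pl\"ucker quadrics in the entries of $X(g)$. Then $\kappa_z(v,w):=(X(g)v,w)\cdot z$ is a deformation of order $D-1$.
\end{lemma}

\begin{proof}
We have $g-1=2(1+g^{-1})^{-1}X(g)$ over $\mathcal O$. So $\sum_{\rm cyc}y((g-1)u)(X(g)v,w)$ lies in the ideal generated by these quadrics, which proves \eqref{eq:jacobi}. The entries of $X(g)$ generate $\m$, which gives the order.
\end{proof}

We identify $\so_n$ with its dual, and write $F:=\det(1-\xi)^{-1}=\sum_D\chi_D$ with $\chi_D\in S^D\so_n$.

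\begin{lemma}\label{lem:chi}
$\chi_D$ is killed by the Pl\"ucker quadrics of $\kk^n$. If $p$ divides $n+D-3$, then it is also killed by the entries of $X^2$, viewed as quadrics in $X\in\so_n$.
\end{lemma}

\begin{proof}
The matrix $Q:=(1-\xi)^{-1}$ has symmetric part $Q_+=(1-\xi^2)^{-1}=QQ^t$ and skew part $Q_-=\xi Q_+$. The second derivative of $F$ along $A,B$ is $F\cdot(\tr(QA)\tr(QB)+\tr(QAQB))$. Let $\partial_{ij}$ be the derivative along $E_{ij}-E_{ji}$. Alternating $\partial_{ij}\partial_{kl}F$ over the four indices gives the alternation of $4F(Q_{ij}Q_{kl}+Q_{li}Q_{jk})$, which is zero.

Let $E$ be the Euler operator. We have $Q_-^2=Q_+^2-Q_+$, $EF=(\tr Q_+-n)F$ and $EQ_+=2Q_-^2$. Hence
\[
\sum\nolimits_k\partial_{ik}\partial_{jk}F=F\cdot\big(-4Q_-^2+2Q_+-2\tr(Q_+)Q_+\big)_{ij}=-2(E+n-1)(FQ_+)_{ij}.
\]
In degree $D-2$, the right-hand side is a multiple of $n+D-3$.
\end{proof}

Taking $\pi(g)=X(g)$ in \eqref{eq:etale}, we see that $\chi_4$ yields a deformation of order $3$ for $\SO_n$, for both choices of $H$.

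\begin{definition}
For the four modular pairs, let $(G',U)$ be $(\Sp_{2n},\kk^{2n})$, $(G_2,\kk^7)$, $(\Spin_7,\kk^8)$ and $(\SL_2,\kk^2)$, respectively. We treat the last one as the case $n=1$ of the first. Let $Y\subset\g':=\operatorname{Lie}G'$ be the closure of the orbit of a long root vector, and let $I$ be its ideal.
\end{definition}

The variety $Y$ is the cone over a partial flag variety $\mathcal P$. This variety is Frobenius split, $I$ is generated by $I_2$, and $\kk[Y]_D=H^0(\mathcal P,\mathcal O(D))$ is the dual Weyl module $\nabla(D\theta)$; see \cite[Ch.~2, 3]{BK}. For $\Sp_{2n}$, the space $I_2$ is spanned by the $2\times2$ minors on $\g'=S^2U$.

\begin{lemma}\label{lem:transfer}
For a modular pair, every invariant $\mu$ of order $D\ge1$ in $S\g'$ or $\Gamma\g'$ which is killed by $I$ yields a deformation of order $D-1$ over $\Ug$ or $\Dist(G)$, respectively.
\end{lemma}

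\begin{proof}
The elements of $Y$ have square zero on $U$, and $1+Y\subset G'$. The trace form of $U$ is non-degenerate on $\g'$. Let $\pi(g)$ be the orthogonal projection of $\frac12(g-g^{-1})\in\mathfrak{gl}(U)$ to $\g'$. Then $\pi$ is \'etale at $1$, and $\pi(1+X)=X$ for $X\in Y$. So \eqref{eq:etale} turns $\mu$ into an element killed by the ideal of $1+Y$. Its image $z\in H$ is $G$-invariant of order $D$.

For $g\in1+Y$, the operator $g-1$ has rank at most $2$ on $V$. (For the twisted pair, a non-trivial $g$ has Jordan type $(3,1)$.) So the Pl\"ucker quadrics in $X(g)$ vanish on the reduced variety $1+Y$, and Lemma~\ref{lem:kappa} applies.
\end{proof}

\begin{lemma}\label{lem:quadrics}
For $G_2$ and $\Spin_7$, we have $P=I$. For $G_2$, the entries of $X^2$ span $I_2$. For $\Spin_7$, the entries of $X^2$ on $\kk^7$ and the Pl\"ucker quadrics of $\kk^7$ together span $I_2$.
\end{lemma}

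\begin{proof}
All these quadrics vanish on $Y$. By Weyl's formula, $\dim I_2$ is $105-77=28$ for $G_2$ and $231-168=63$ for $\Spin_7$. The $28+35$ quadrics in the last assertion are linearly independent, which proves it.

As $p\ge5$, the modules $\Lambda^4V$, $S^2\kk^7$ and $\Lambda^3\kk^7$ are summands of tensor powers of tilting modules, so they are tilting. Comparing characters gives $\Lambda^4V\cong\kk^7\oplus L$, where $L=S^2\kk^7$ for $G_2$ and $L=S^2\kk^7\oplus\Lambda^3\kk^7$ for $\Spin_7$. As $\dim L=\dim I_2$, it suffices to show that the maps $L\to I_2$ in question are injective.

The good filtration of $L$ has the factors $\nabla(0)$, $\nabla(2\varpi_1)$ and, for $\Spin_7$, $\nabla(2\varpi_3)$, once each. So $L$ has exactly one Borel-stable line for each of these weights and no others, and we need only test these lines.
\begin{itemize}
\item For $2\varpi_1$: a short root vector has rank $4$ on $V$ and non-zero square on $\kk^7$.
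\item For $2\varpi_3$: the $2$-forms $X_{\varepsilon_1+\varepsilon_2}$ and $X_{\varepsilon_3}$ on $\kk^8$ have non-zero wedge product.
\item For $0$: let $X$ be diagonal with entries $x_i$ in $\slf_3\subset\g_2$ or $\slf_4\subset\so_7$. The standard invariant $4$-form pairs with $X\wedge X$ to a non-zero multiple of $\sum_{i<j}x_ix_j$, and $\tr X^2$ is such a multiple too.\qedhere
\end{itemize}
\end{proof}

For $\xi\in\g_2$, we write the characteristic polynomial on $\kk^7$ as $t((t^3+c_2t)^2-c_6)$, and set $\delta:=-4c_2^3-27c_6$. On $\slf_3$, this is the usual discriminant.

\begin{proposition}\label{prop:mu}
The polynomials $\mu$ in \eqref{eq:table} are killed by $I$. Their orders equal their degrees, which are $n(p-1)$, $3(p-1)$ and $2p-4$.
\end{proposition}

\begin{proof}
For $\Spin_7$, the first claim follows from Lemmas~\ref{lem:chi} and~\ref{lem:quadrics}. If $\xi$ has eigenvalues $0,\pm t_i$, then $\chi_{2p-4}$ contains the monomial $t_1^{p-1}t_2^{p-3}$, which gives the order.

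In the other two cases, the exponent $s=(p-1)/2$ equals $-\frac12$ in $\kk$. For $\Sp_{2n}$, the claim is an instance of G\aa rding's identity \cite{Ga}. By $\GL(U)$-equivariance, we can check it at the identity matrix in $S^2U$. There, the second derivative of $\det^s$ along the symmetric products $ab$ and $cd$ is
\[
s^2(a,b)(c,d)-\tfrac s2\big((a,c)(b,d)+(a,d)(b,c)\big).
\]
This is symmetric in $a,b,c,d$, as required. On $\tf$, we have $\mu=\pm\prod t_i^{p-1}$.

For $G_2$, we must show that the Hessian of $\mu$, viewed in $\g\ot\g$, acts as zero on $V$. It suffices to do so at a regular $h\in\tf$. Invariance gives $d^2\mu_h(X_\alpha,X_{-\alpha})=d\mu_h(h_\alpha)/\alpha(h)$. So the Hessian acts on $V_\gamma$ by
\[
\partial_\gamma^2\mu+\sum_{\alpha>0}\frac{|\alpha|^2}2\,\frac{\partial_\alpha\mu}{\alpha(h)}\,(X_\alpha X_{-\alpha}+X_{-\alpha}X_\alpha)|_{V_\gamma}.
\]
Let $0,\pm x_1,\pm x_2,\pm x_3$ be the weights, with $\sum x_i=0$. Put $a=(x_1-x_2)^{-1}$, $b=(x_1-x_3)^{-1}$ and $c=(x_2-x_3)^{-1}$. The logarithmic derivatives of $\mu=\prod_{i<j}(x_i-x_j)^{p-1}$ are $\ell_1=-a-b$, $\ell_2=a-c$ and $\ell_3=b+c$. For $\gamma=0$, our expression divided by $\mu$ is
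\[
\tfrac43\sum_i\ell_i/x_i=\tfrac43\sum_{i<j}(x_ix_j)^{-1}=0 .
\]
Using this, for $\gamma=x_1$ it is
\[
\big((a+b)^2+a^2+b^2\big)+a(\ell_1-\ell_2)+b(\ell_1-\ell_3)+\frac{\ell_1}{3x_1}=c(a-b)-ab=0,
\]
as $3x_1=(a+b)/ab$. The other weights follow by symmetry. Finally, at $t_1E_{12}+t_2E_{23}+t_3E_{31}\in\slf_3$, the value of $\mu$ is a non-zero multiple of $(t_1t_2t_3)^{p-1}$.
\end{proof}

\begin{proposition}\label{prop:frobenius}
Every modular pair has a nonlinear deformation over $\Ug$, and has deformations over $\Dist(G)$ of all the orders listed in \eqref{eq:table}.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:transfer} and Proposition~\ref{prop:mu}.

The canonical bundle of $\mathcal P$ is $\mathcal O(-\iota)$, where $\iota=n,3,4$ in the three rows of the table. As $\mathcal P$ is Frobenius split, the trace map $\mathrm{Fr}_*\mathcal O(-\iota)\to\mathcal O(-\iota)$ is a split surjection \cite[Sec.~1.3]{BK}. Twisting it gives equivariant surjections
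\begin{equation}\label{eq:trace}
\kk[Y]_{p(D+\iota)-\iota}\longrightarrow\kk[Y]_D^{(1)} .
\end{equation}
Hence the set of those $D+\iota$ for which $\kk[Y]_D$ has a non-zero invariant functional is closed under multiplication by $p$. It contains $\iota$. For $\Spin_7$, it also contains $2p$ by Proposition~\ref{prop:mu}. Such functionals are invariants in $\Gamma^D\g'$ killed by $I$, so Lemma~\ref{lem:transfer} applies.
\end{proof}

\section{A Bianchi calculus based on weights}

In this section, $V$ is restricted, and $G$ is simple unless stated otherwise. For $\sigma\in K_2$, we consider the $2$-form
\[
\phi_\sigma(v,w):=\sigma(v,w;ef).
\]
As $ef$ generates $S^2\g^*$, we have $K_2=0$ once all $\phi_\sigma$ vanish. Lemma~\ref{lem:bianchi} gives two rules, also for semisimple $G$:
\begin{itemize}
\item[(R1)] If $v,w$ are weight vectors with $\phi_\sigma(v,w)\ne0$, then $X_\theta V+X_{-\theta}V\subset\g v+\g w$.
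\item[(R2)] If $[y|u]=e$, $[y'|u']=f$ and $[y|u'][y'|u]=0$, then $\phi_\sigma(v,w)=\sigma(u,u';m(v,w))$.
\end{itemize}

\begin{definition}
We call $V$ \emph{small} if it is one of the following:
\begin{itemize}
\item[(S1)] the natural module of $\SO_n$ or $\Sp_{2n}$, $\kk^7$ for $G_2$, or $\kk^8$ for $\Spin_7$;
\item[(S2)] the module with $\lambda=\theta$ in rank at least $2$, the module with $\lambda=\varpi_2$ for $C_n$ $(n\ge3)$, $\kk^{26}$ for $F_4$, $\kk^{16}$ for $\Spin_9$, or $S^4\kk^2$;
\item[(S3)] a special symplectic module, or $\kk^{32}$ for $\Spin_{11}$;
\item[(S4)] $S^2\kk^4$ for $\SL_4$, or its dual.
\end{itemize}
A weight is \emph{remote} if it is adjacent neither to the highest nor to the lowest weight.
\end{definition}

\begin{lemma}\label{lem:remote}
If $V$ is not small, then every $X_\alpha$ reaches a remote weight.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:weights} throughout.

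Let $N\ge2$ and $\lambda\in\mathbb Z\Delta$. Then all roots are weights, and $0$ is remote. The vector $X_\alpha$ reaches $0$ or $-\alpha$. If $-\alpha$ is not remote, then $\lambda$ is a sum of two roots. So $\alpha^\vee$ is at most $6$ on all weights, and $X_\alpha$ reaches $0$.

Let $N\ge2$ and $\lambda\notin\mathbb Z\Delta$, and let $\varpi$ be the minuscule weight below $\lambda$. Then $W\varpi=-W\varpi$, and $X_\alpha$ reaches an element of $W\varpi$. So we may assume $\lambda\in W\varpi+\Delta$. Then $N\le3$, and $X_\alpha$ reaches every $\gamma\in W\varpi$ with $\langle\gamma,\alpha^\vee\rangle=1$. The set of these $\gamma$ is stable under $\gamma\mapsto\alpha-\gamma$.

If $N=3$, then $\lambda=\varpi+\theta$, and all of $W\varpi$ except $\pm\varpi$ is remote. So we are done unless $\alpha=\pm2\varpi$. In that case, $V=S^3\kk^{2n}$ for $C_n$ with $n\ge2$, and $X_\alpha$ reaches the remote weight $\pm\varepsilon_1+2\varepsilon_2$.

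It remains to treat the modules with $N=1$, and those with $N=2$ and $\lambda\in W\varpi+\Delta$. The self-dual ones which are not small are listed below, together with some remote extreme weights.
\[
\begin{array}{l|l|l}
\text{type}&\lambda&\text{remote extreme weights}\\\hline
A_{2k-1},\ k\ge4&(1^k,0^k)&\text{two ones exchanged with two zeros}\\
B_n,\ n\ge6;\ D_n,\ n\ge8&(\frac12,\dots,\pm\frac12)&\text{three signs changed; four signs changed}\\
C_n,\ n\ge4&(1^n)&\text{two signs changed}\\
C_n,\ n>k\ge3;\ D_n,\ n>k=3&(1^k,0^{n-k})&(-1,0,1^{k-2},\pm1,0,\dots,0)\\
C_n,\ n\ge2&(2,1,0,\dots,0)&(1,-2,0,\dots,0),\ (1,0,\pm2,0,\dots,0)\\
B_n,\ n\ge3;\ D_n,\ n\ge4&(\frac32,\frac12,\dots,\pm\frac12)&\text{all but two with second entry }\pm\frac32\\
E_7&\varpi_2&2\theta-\lambda
\end{array}
\]
In each row, the orbits of these weights under the stabilizer of $\lambda$ span a real space containing $\lambda^\perp$, and $\lambda$ is not proportional to a root. The remote weights are closed under negation. So some remote extreme weight pairs positively with $\alpha^\vee$, and $X_\alpha$ reaches it.

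Up to duality, the only other case is $\lambda=(2,1^{k-2},0^{k+1})$ for $A_{2k-1}$ with $k\ge3$. Every extreme weight with its entry $2$ in position $k$ or $k+1$ is remote, and one of these pairs positively with $\alpha^\vee$.
\end{proof}

\begin{proposition}\label{prop:large}
If $V$ is self-dual and not small, then $K_2=0$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:bianchi}(a) and~\ref{lem:remote}, $\sigma(v_-,v_+)\in\Gamma^2\tf$ for all $\sigma\in K_2$. So the same holds for any two extreme vectors of opposite weights.

Let $\gamma$ be extreme of positive level. Then $2\gamma-\theta\notin\Delta\cup\{0\}$. Indeed, otherwise $\gamma=\theta$ or $|\lambda|^2\le1$, and $V$ would be small. Take non-zero $u\in V_{-\gamma}$ and $u'\in V_\gamma$. Take any functionals $y$ on $V_{\theta-\gamma}$ and $y'$ on $V_{\gamma-\theta}$ with $y(X_\theta u)=y'(X_{-\theta}u')=1$. Then (R2) applies, and only the restriction of $m(v,w)$ to $\tf$ matters. Thus $\phi_\sigma$ is a multiple of $y\wedge y'$, for every such choice.

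Suppose $\phi_\sigma(v,w)\ne0$ for weight vectors $v,w$. Then their weights are $\pm(\gamma-\theta)$ for every $\gamma$ as above, and these weights have multiplicity one. Comparing lengths, all such $\gamma$ have level $N$.

Suppose there are two of them, $\gamma$ and $\gamma'$. Then $\gamma+\gamma'=2\theta$, so $N=2$ and $v,w\in V_0$. By (R1), $\dim V_2=2$, so $\beta:=\gamma-\gamma'=2(\gamma-\theta)$ is a root. Being twice a weight, $\beta$ is long, and $\langle\gamma,\beta^\vee\rangle=1$. So some extreme weight has level $1$, a contradiction.

Hence $\lambda$ is the only extreme weight of positive level. Then $\lambda=-s_\theta\lambda=N\theta/2$, and $\theta$ is the only long root of positive level. So $G$ has type $C_n$ with $n\ge1$, and $V=S^N\kk^{2n}$ with $3\le N<p$. Multiplicity one forces $n=1$. Now (R1) gives $N\le5$, so $N=5$, and we may take $w\in V_{-3}$. Apply (R2) with $u,y,u',y'$ at the levels $-1,1,5,3$. As $[y|w]=[y'|w]=0$, we get $\phi_\sigma(v,w)=0$.
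\end{proof}

\begin{proposition}\label{prop:S2}
$K_2=0$ for the modules in (S2).
\end{proposition}

\begin{proof}
These modules are orthogonal, and $X_\theta$ has rank at least $4$ on them. Let $\tau\in(S\g^*/P)_3^*$ be a weight vector, and let $Z:=\tau(ef\,\cdot)\in\g$. We must show $Z=0$. By Lemma~\ref{lem:plucker}(a) for $\pm\theta$, the element $Z$ lies in $\mathfrak l:=\ker(\theta|_{\g_0})$.

For $S^4\kk^2$, we have $\mathfrak l=0$. For $\varpi_2$ of $C_n$ and for $\kk^{26}$, the algebra $\mathfrak l$ is simple and acts faithfully on $V_1$, so Lemma~\ref{lem:plucker}(b) applies.

For $\lambda=\theta$, we have $V=[\g,\g]$. If $h\in V\cap\tf$ and $\theta(h)\ne0$, then $X_{-\theta}\circ h\in\kk^\times e$. So $[Z,V]\subset[\g,X_{-\theta}]+[\g,h]$. The weight $0$ part of this space is $\kk h_\theta$, so $Z$ is not a root vector of $\mathfrak l$. Hence $Z\in\tf$. For a root $\beta$ of level $1$, take $h=2h_\theta-h_\beta$, so that $\beta(h)=0\ne\theta(h)$. Then the space above does not contain $X_\beta$, so $\beta(Z)=0$. These roots span $\tf^*$.

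For $\Spin_9$, let $\theta=\varepsilon_1+\varepsilon_2$. Then $\mathfrak l=\mathfrak s\oplus\so_5$, where $\mathfrak s$ is the $\slf_2$ of the root $\varepsilon_1-\varepsilon_2$ and kills $V_1$. Lemma~\ref{lem:plucker}(b) gives $e\,\so_5^*\subset P$, so $Z\in\mathfrak s$. Exchanging the two roots, we also get $\mathfrak s^*\cdot\so_5^*\subset P$. Choose $s,s'\in V_1$ and $t,t'\in V_{-1}$ with $s\circ s'\ne0\ne t\circ t'$, such that $s,s'$ are orthogonal to $t,t'$. Their Pl\"ucker quadric lies in $\kk^\times ef+S^2\so_5^*$. So $ef\,\mathfrak s^*\subset P$, and $Z=0$.
\end{proof}

We turn to symplectic modules, and denote the invariant form by $\omega$.

\begin{lemma}\label{lem:odd}
Let $G$ be semisimple and $V$ symplectic, with $N=1$ and $\dim V_1\ge3$. For $\sigma\in K_2$, the restriction of $\phi_\sigma$ to $V_{-1}\oplus V_1$ is a multiple of $\omega$, and $\sigma(V_{-1},V;e^2)=0$.
\end{lemma}

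\begin{proof}
By (R1), $\phi_\sigma$ vanishes on $V_1\times V_1$ and on $V_{-1}\times V_{-1}$. For $s\in V_1$, put $\bar s:=X_{-\theta}s$. The form $(s,t):=\omega(\bar s,t)$ on $V_1$ is symmetric and non-degenerate, and $\g_0$ preserves it up to scalars.

Let $s\ne0$ be isotropic. Choose $y\in V_1^*$ with $y(s)=1$, and define $y'\in V_{-1}^*$ by $y'(\bar t)=(s,t)$. Then $[y'|\bar s]=0$, so $m(\bar s,t)=(s,t)ef$ for $t\in V_1$. By (R2), $\phi_\sigma(\bar s,t)=0$ whenever $(s,t)=0$. So if we write $\phi_\sigma(\bar s,t)=(Bs,t)$, then every isotropic vector is an eigenvector of $B$. Hence $B$ is a scalar.

For the second claim, let $t\in V_1$, and choose independent $y,y'\in V_1^*$ vanishing on $t$. Then $m$ takes the value $e^2$, while $m(\bar t,\cdot)=0$. Now apply Lemma~\ref{lem:bianchi}(c).
\end{proof}

\begin{proposition}\label{prop:S3}
For every special symplectic pair, including $\SL_2\cdot\SO_n$, we have $\dim K_2^G=1$ and $K_3=0$. If $V\ne S^3\kk^2$, then $K_2$ is spanned by one element, whose support is $\g$. In particular, $K_2=0$ for $\Spin_{11}\subset\Spin_{12}$.
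\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reduction}, $K_2^G\ne0$. Also, no non-zero map of the form $\omega(v,w)\,b$ with $b\in\Gamma^2\g$ lies in $K_2$, as we see by taking $u$ orthogonal to $v,w$ in the Bianchi identity.

Let $V=S^3\kk^2$. Then $\Hom_G(\Lambda^2V,\Gamma^2\g)$ is $2$-dimensional, so $\dim K_2^G=1$. Let $c$ be the determinant on $\slf_2$, so that $\det_V=9c^2$. The derivatives of $\det_V$ are combinations of $3\times3$ minors, and they span $c\,\g^*$. At a nilpotent element $x^2\in S^2\kk^2=\g$, the adjugate matrix is a non-zero multiple of $x^3\ot x^3$, so its entries span all cubics modulo $c$. Hence $K_3=0$ by Lemma~\ref{lem:bianchi}(d).

Let $G=\SL_2\cdot\SO_n$, and let $\theta$ be the root of $\SL_2$. We apply Lemma~\ref{lem:odd} to all conjugates of $\sigma$. It shows that $\sigma$ equals $\omega\,b$ on $S^2\slf_2^*$, where $b$ kills the conjugates of $e^2$. So $b$ is unique up to a scalar. If $b=0$, then contracting $\sigma$ with $\slf_2^*$ gives elements $R\in K_1(\so_n)$. For such an $R$ and $w\in V_{\mp1}$, the Bianchi identity shows that $(R(s,w)s',s'')$ is symmetric in $s,s'\in V_{\pm1}$. It is skew in $s',s''$, hence zero, and then the Bianchi identity gives $R(s,s')=0$ as well. So $K_1(\so_n)=0$. It follows that $\sigma$ has support in $\so_n$, and then that $\sigma=0$. Thus $\dim K_2=1$.

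In the four remaining cases, $V_1$ has $5,6,8,12$ weights, and each weight of level $0$ is adjacent to $3,3,4,6$ of them. So (R1) gives $\phi_\sigma(V_0,V_{\pm1})=0$. The subgroups $\Sp_4$, $\SL_4$, $\Spin_8$, $\Spin_{12}$ centralizing $X_{\pm\theta}$ act on $V_0$ as $\kk^4$, $\kk^4\oplus(\kk^4)^*$, $\kk^8\oplus\kk^8$, $\kk^{32}$. By (R1) again, $\phi_\sigma$ pairs only those weights of $V_0$ which are opposite for this subgroup. So the forms $\phi_\sigma|_{V_0}$ make up a module with zero weights only. They are therefore invariant, and hence multiples of $\omega|_{V_0}$.

Identify $\g^*$ with $\g$, and put $\psi(v,w;\xi\eta):=\omega((\xi\eta+\eta\xi)v,w)$. By the above and Lemma~\ref{lem:odd}, we have $\sigma(\cdot,\cdot;\xi\eta)\equiv c(\xi,\eta)\,\psi(\cdot,\cdot;\xi\eta)$ modulo $\omega$ whenever $(\xi,\eta)$ is conjugate to $(e,f)$. Here $c$ is a rational function on the square of the projective orbit of $e$. The function $c(\cdot,f)$ is regular on the big cell. Each boundary divisor contains a point $X_{-\beta}$ with $\beta=s_i\theta\ne\theta$ for a simple reflection $s_i$. At this point, $X_{-\beta}X_\theta+X_\theta X_{-\beta}$ is non-zero of non-zero weight, so $c(\cdot,f)$ has no pole along the divisor. Hence $c(\cdot,f)$ is constant, and by symmetry so is $c$. Thus $\sigma=c\psi+\omega\,b$ for some $b$, and $\dim K_2=1$.

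The support of a generator $\sigma_0$ of $K_2$ is stable under the normalizer of $G$, so it is $\g$. For $\SL_2\cdot\SO_n$, we use here that it lies in neither summand, by the above and Lemma~\ref{lem:bianchi}(b). Finally, an element of $K_3$ has the form $\sigma_0\ot X$, which is symmetric only for $X=0$.
\end{proof}

\section{Classification of nonlinear PBW deformations}

We return to an arbitrary irreducible $V$. If $K_1\ne0$, then $\dim M\le2$ in \eqref{eq:steinberg}, by Lemma~\ref{lem:bianchi}(b). So only a factor of type $A_1$ can act on $M$.

\begin{lemma}\label{lem:selfdual}
If $K_d^G\ne0$ for some $d\ge1$, then $V$ is self-dual.
\end{lemma}

\begin{proof}
For $0\ne\sigma\in K_d^G$, the element $\sigma(v_+,v_-)$ is non-zero of weight $\lambda+w_0\lambda$. Suppose this weight is non-zero on some simple factor. That factor has rank at least $2$, so $V=A\ot C$, where it acts on $A$ only, and $A$ is restricted and not self-dual. The support of $\sigma(v_+,v_-)$ contains a root vector $X_\alpha$ of the factor.

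Let $a_\pm$ be highest and lowest weight vectors of $A$, and work modulo $\langle a_+,a_-\rangle$. By Lemma~\ref{lem:bianchi}(a), $X_\alpha A$ lies in $\g a_++\g a_-$, and even in $\g a_+\cap\g a_-$ if $\dim C\ge2$. By Lemma~\ref{lem:remote}, $A=S^2\kk^4$ up to duality. There $X_\alpha$ has rank $4$ and the intersection is a line, so $C$ is trivial.

For independent $x,z\in\kk^4$, Lemma~\ref{lem:bianchi}(a) gives $\sigma(x^2,z^2)\in\Gamma^d(\langle x,z\rangle\ot(\kk^4)^*)$. The coefficient of $x^{\ot i}\ot z^{\ot j}$ is a $d$-linear form on $\kk^4$, symmetric in the first $i$ and in the last $j$ arguments. It is polynomial in $(x,z)$, because the dependent pairs have codimension $3$, and it has bidegree $(2-i,2-j)$. So it is an $\SL_4$-invariant of total degree $4$ in vectors, and its polarization is a multiple of the determinant. This forces $i=j=1$. Hence $\sigma(x^2,z^2)$ is a constant multiple of $(x\ot z-z\ot x)\ot\det(x,z,\cdot,\cdot)$. This is symmetric in $x$ and $z$, so $\sigma=0$, a contradiction.
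\end{proof}

\begin{lemma}\label{lem:tensor}
Let $V$ be self-dual with $K_2\ne0$, and suppose \eqref{eq:steinberg} has at least two non-trivial factors. Then $G$ is $\SO_4$, $\SL_2\cdot\SO_n$, $\Sp_{2n}\cdot\SL_2$, or the twisted $\SL_2$.
\end{lemma}

\begin{proof}
All factors are self-dual. Suppose first that $V=A\ot C$ with $\dim A,\dim C\ge3$. We enlarge $\g$ to $\mathfrak a\oplus\mathfrak c$, the sum of the Lie algebras preserving the two forms. Let $A'=\langle a,a'\rangle$ and $C'=\langle c,c'\rangle$ be non-degenerate planes, and let $X+X'$ lie in the support of $\sigma(a\ot c,a'\ot c')$. It maps $V$ into $A'\ot C+A\ot C'$. Hence $(X-t)A\subset A'$ and $(X'+t)C\subset C'$ for some scalar $t$. Then $X$ acts on $A'^\perp$ by $t$, so $t=0$. Thus $X\in A'\ot A'$ and $X'\in C'\ot C'$.

So the $\Gamma^2\mathfrak a$-component of $\sigma(a\ot c,a'\ot c')$ lies in $A'^{\ot4}$, and by continuity this holds for all independent $a,a'$. Its coefficients with respect to $a,a'$ are regular outside codimension at least $2$ and have degree $-2$ in $(a,a')$. So they vanish. The same applies to $\Gamma^2\mathfrak c$. Contracting $\sigma$ with $\mathfrak c^*$ therefore gives elements of $K_1(\mathfrak a)$, which vanish by Lemma~\ref{lem:bianchi}(b). Thus $\sigma=0$, a contradiction.

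Hence $V=\kk^2\ot A$, where we may take $A$ restricted. If $\dim A=2$, we get $\SO_4$ or the twisted $\SL_2$. If $A$ is orthogonal, then $G=\SL_2\cdot\SO(A)$ by Proposition~\ref{prop:S3}.

Let $A$ be symplectic of dimension at least $4$, with highest weight $\nu$ and highest and lowest weight vectors $a_\pm$. By Corollary~\ref{cor:quat}, $K_1(\h)\ne0$ for $\h:=\g\cap\spf(A)$. Lemma~\ref{lem:bianchi}(a) for $v_+,v_-$ gives $\h a_+\cap\h a_-\ne0$. So either $2\nu$ is a root, or $X_{-\beta}a_+$ and $X_{\beta'}a_-$ are non-zero and proportional, for roots with $\beta+\beta'=2\nu$. In the second case, $\langle\nu,\beta^\vee\rangle\in\{1,2\}$, so
\[
0\ne\omega(X_\beta X_{\beta'}a_-,a_-)=\tfrac12\,\omega([X_\beta,X_{\beta'}]a_-,a_-),
\]
and again $2\nu$ is a root. Thus $A$ is the natural module of $\Sp_{2n}$.
\end{proof}

We can now collect our results.

\begin{theorem}\label{thm:main}
Let $p\ge5$, and let $G\subset\GL(V)$ be connected and irreducible. Let $H=\Dist(G)$, or let $H=\Ug$ and $V$ be self-dual. Then $SV\rtimes H$ has a nonlinear PBW deformation if and only if $(G,V)$ is a classical, special symplectic or modular pair. Moreover,
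\begin{itemize}
\item for special symplectic pairs, $\dim\J_2/\J_1=1$ and $\J_d=\J_2$ for all $d\ge2$,
\item for classical and modular pairs, $\dim\J_d$ is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose there is a nonlinear deformation. By Lemmas~\ref{lem:symbol} and~\ref{lem:selfdual}, $K_2\ne0$ and $V$ is self-dual. By Lemma~\ref{lem:tensor}, we may assume that $G$ is simple and $V$ is restricted. Propositions~\ref{prop:large}, \ref{prop:S2} and~\ref{prop:S3} leave only (S1) and the special symplectic modules.

Existence and unboundedness follow from Propositions~\ref{prop:reduction} and~\ref{prop:frobenius}, together with the deformation obtained from $\chi_4$. The upper bound for special symplectic pairs follows from Lemma~\ref{lem:symbol} and Proposition~\ref{prop:S3}.
\end{proof}

\section{PBW deformations for the modular pairs}

Finally, we show that Lemma~\ref{lem:transfer} produces all nonlinear deformations over $\Dist(G)$ for the modular pairs, and we compare them with known algebras.

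\begin{theorem}\label{thm:spaces}
For a modular pair and $d\ge2$,
\[
\J_d/\J_{d-1}\cong\Hom_{G'}\big(\nabla((d+1)\theta),\kk\big).
\]
For $\Sp_{2n}\cdot\SL_2$, and for the twisted $\SL_2$ with $n=1$, this space is one-dimensional if $d=n(q-1)-1$ for a power $q$ of $p$, and zero otherwise.
\end{theorem}

\begin{proof}
We have $(S\g^*/P)_D=\kk[Y]_D$ for $D\ge3$. For $G_2$ and $\Spin_7$, this is Lemma~\ref{lem:quadrics}. In the other cases, the Pl\"ucker quadrics restrict to the $2\times2$ minors on $\g'=S^2U$, and Corollary~\ref{cor:quat} removes the second factor. Lemmas~\ref{lem:symbol} and~\ref{lem:orth} now embed the left-hand side into the right-hand side. Lemma~\ref{lem:transfer} provides a deformation with any prescribed symbol.

Let $x_i,y_i$ be symplectic coordinates on $U$, and let $\ell$ be an invariant functional on the polynomials of degree $2D>0$. Invariance under $x_i\partial_{y_i}$ and $y_i\partial_{x_i}$ shows that $\ell$ kills $\prod x_i^{a_i}y_i^{b_i}$ unless each $(a_i,b_i)$ is $(0,0)$ or is congruent to $(-1,-1)$ modulo $p$. Suppose the $i$-th pair is of the first kind and the $j$-th of the second. Then $x_j\partial_{y_i}+x_i\partial_{y_j}$ relates the monomial to one with $(a_i,b_i)=(1,1)$, so $\ell$ kills it. Hence $\ell$ can be non-zero only on monomials all of whose exponents are congruent to $-1$. This means that $\ell$ factors through the trace map \eqref{eq:trace}. The last claim follows by induction on $D$.
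\end{proof}

\begin{remark}\label{rem:zero}
The first part of the proof also works in characteristic $0$, where $\nabla((d+1)\theta)$ is simple and non-trivial. So $\Sp_{2n}\cdot\SL_2$, $G_2$ and $\Spin_7$ have no nonlinear deformations there. In particular, none of the deformations above lifts to characteristic $0$.
\end{remark}

\begin{remark}
Over $\Ug$, the deformations given by Proposition~\ref{prop:mu} are Noetherian domains. Indeed, if $\g$ is given degree $1$ and $V$ a sufficiently large degree, the associated graded algebra is the polynomial ring $S(\g\oplus V)$.
\end{remark}

\begin{remark}
Up to normalization, the derivatives of the $\chi_D$ are the deformations for $\SO_n$ in \cite{Tsy}, which \cite{FM} interpolate in the rank. By Lemma~\ref{lem:chi}, $\chi_D$ satisfies the equations of the minimal orbit at the rank $n=3-D$. Modulo $p$, this negative rank can equal $7$, and the deformation then passes from the vector representation to the spin representation.

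For $p=3$, the polynomial $\chi_{2p-4}$ is the quadratic Casimir element, and the order $2p-5$ equals $1$. The corresponding bracket on $\so_7\oplus\kk^8$ is known to satisfy the Jacobi identity exactly in characteristic $3$, where it defines Brown's simple Lie algebra of dimension $29$ \cite{Br,El}.
\end{remark}

\end{document}
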